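\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Generic simplicity for linear images of convex domains]
{Generic linear images of convex polytopes and of smooth convex bodies
in $\R^d$ have simple Dirichlet spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\R^d$ be a convex polytope, or a convex body with
$C^{2,\alpha}$ boundary. We prove that all Dirichlet eigenvalues of $MK$
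are simple, for every invertible matrix $M$ outside a countable union of
proper analytic sets. The proof follows a hypothetical multiple eigenvalue
into the thin limit, and shows that it survives as a multiple eigenvalue of
a Schr\"odinger operator in one variable fewer. As an application, almost
every convex polytope has simple spectrum, in every dimension, and so does
a generic polytope of any prescribed combinatorial type.
\end{abstract}

\maketitle

\section{Introduction}

In the 1970s Micheletti \cite{M} and Uhlenbeck \cite{U} showed that the
Dirichlet eigenvalues of a generic domain in $\R^d$ are simple. Their
proofs split each multiple eigenvalue by a deformation adapted to its
eigenfunctions, and so they need infinitely many parameters. They say
nothing about finite-dimensional families such as polytopes, or the linear
images of a given domain. In a connected analytic family it is enough to
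find one member with simple spectrum. Apart from boxes, however, there are
very few domains for which this can be checked.

What is known for such families is mainly due to Hillairet and Judge. In
\cite{HJ1} they treated polygons with at least four vertices by deforming
them into a rectangle. In \cite{HJ2} they introduced a method of asymptotic
separation of variables on degenerating domains and proved generic
simplicity for triangles, announcing it for simplices as well. In
\cite{HJ3} they obtained it for ellipses and ellipsoids, using also the
known multiplicities of the disk and the ball. Simplices and ellipsoids are
the linear images of two particular bodies. It is natural to ask whether
these results depend on the special geometry of the two bodies.

The degeneration in question was studied for general shapes by Friedlander
and Solomyak \cite{FS} in the plane, and by Borisov and Freitas \cite{BF}
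in $\R^d$. Suppose that the width of a domain in the last coordinate
direction has a single maximum, near which it equals
$H_0+H_{2k}(x)+\dots$ with $H_{2k}$ homogeneous and negative, and compress
this direction by a factor $\eps$. It is shown in \cite{BF} that each
eigenvalue $\Lambda$ of
\begin{equation}\label{Gn}
G_n=-\Delta-2\pi^2n^2H_0^{-3}H_{2k}(x)\quad\text{in } L^2(\R^{d-1})
\end{equation}
gives rise to an eigenvalue
$\pi^2n^2(H_0\eps)^{-2}+\Lambda\eps^{-2/(k+1)}+\dots$ of the thin domain.
Such constructions bound multiplicities from below. For simplicity one
needs a converse: every eigenvalue, however high, has to be followed into
the thin limit and captured, with its multiplicity, by an operator like
\eqref{Gn}.

In the present paper we prove a converse of this kind, in a form that can
be iterated. It leads to the following result.
\begin{quote}
\emph{If $K\subset\R^d$ is any convex polytope, or any convex body with
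$C^{2,\alpha}$ boundary, then the Dirichlet spectrum of $MK$ is simple for
almost every $M\in GL_d(\R)$.}
\end{quote}
Thus the $d(d+1)/2-1$ parameters of a linear change of shape separate all
the eigenvalues at once. As examples, almost every linear image of the
icosahedron, of a cross-polytope or of the body $\sum x_i^4\le1$ has simple
spectrum. So does, almost surely, the convex hull of $N>d$ independent
Gaussian points.

There are three difficulties. First, an analytic eigenvalue branch may
cross infinitely many others, so that min--max arguments do not locate it.
As observed by Hillairet \cite{Hi} (see also \cite{HJ2,Hal}), the
derivative of a branch is a kinetic energy, which must therefore be small
along a sequence. We use a sharp virial inequality to turn this into a bound
on the scale of the limit operator. Second, for $d\ge3$ the limit operator
is not an ordinary differential operator. For a polytope its potential is a
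polyhedral gauge, and its simplicity is a problem of the same kind as the
original one. We therefore argue by induction on the dimension, in a class
of convex piecewise polynomial potentials which is closed under the thin
limit. Third, the potential wells met along the way may vanish to different
orders in different directions, and may be one-sided. We deal with this by
a degeneration adapted to the John ellipsoids of their sublevel sets.

The next section fixes the notation and states two theorems. These are
proved in Sections~\ref{s3} and~\ref{s4}, and Section~\ref{s5} contains the
consequences for polytopes.

\section{Statement of results}\label{s2}

All functions are real, and $\|\cdot\|$ denotes the $L^2$ norm of a
function or the operator norm of a matrix. A \emph{convex potential} is a
lower semicontinuous convex function $V:\R^d\to[0,\infty]$ which tends to
infinity at infinity, and for which the interior $\Omega$ of $\{V<\infty\}$
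is not empty. For a positive definite matrix $a$ let
\[
P_V(a)=-\Div(a\nabla)+V
\]
be the operator in $L^2(\Omega)$ with form domain
$\{u\in H^1_0(\Omega):\int Vu^2<\infty\}$. It has compact resolvent, and
$C_0^\infty(\Omega)$ is a form core.

A set of matrices is \emph{negligible} if it is covered by countably many
zero sets of real-analytic functions, each defined and not identically zero
on a connected open set. Negligible sets are meagre and have measure zero.
We call $V$ \emph{generically simple} if $P_V(a)$ has simple spectrum for
all $a$ outside a negligible set. This property is invariant under affine
changes of variables.

The limit potentials will belong to the following class. A convex potential
$W$ on $\R^m$ is in $\cP_m$ if there are a diagonalizable matrix $B$ with
positive eigenvalues, and a finite (possibly empty) family of $B$-invariant
linear hyperplanes, such that $\Gamma=\{W<\infty\}$ is a union of closed
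chambers of this family, $W$ is a polynomial on each of these chambers, and
\[
W(t^B\xi)=tW(\xi),\qquad t>0 .
\]
Such a $W$ vanishes only at the origin. Each chamber is a product of cones
lying in the eigenspaces of $B$. Hence $\Gamma$ is preserved by every matrix
which acts on each eigenspace as a positive scalar. Positive definite
quadratic forms and polyhedral gauges belong to $\cP_m$.

Let $U:\R^m\to[0,\infty]$ be convex. We say that $W\in\cP_m$, with $B$
diagonal, is a \emph{model} of $U$ if there are $c>0$,
$\kappa\in(0,\frac12)$ and invertible matrices $A(\delta)$, analytic in
$\delta$, such that for all small $\delta>0$ the following holds with
$\rho=\delta^\kappa$ and $U_\delta(\xi)=\delta^{-1}U(A(\delta)\xi)$:
\begin{gather}
\|A\|\le\rho^2,\qquad \|\delta A^{-1}A'-B\|\le\rho,\qquad
U_\delta(\xi)\ge c|\xi|-1,\label{m1}\\
|U_\delta(\xi)-W(\xi)|\le\rho\quad\text{if } |\xi|\le1/\rho,\
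\dist(\xi,\R^m\setminus\Gamma)\ge\rho,\label{m2}\\
U_\delta(\xi)\ge1/\rho\quad\text{if } |\xi|\le1/\rho,\
\dist(\xi,\Gamma)\ge\rho.\label{m3}
\end{gather}
These conditions persist when $\kappa$ is decreased.

We now describe the thin limit. Let $V$ be a convex potential on
$\R^m\times\R$, $m\ge1$, with coordinates $(x,y)$. Let $\omega$ be the
projection of $\Omega$ on $\R^m$, assume that $0\in\overline\omega$, and put
$\omega_r=\omega\cap\{|x|<r\}$. For $x\in\omega$ let
$\mu_1(x)<\mu_2(x)<\dots$ be the Dirichlet eigenvalues of
$-\partial_y^2+V(x,\cdot)$ on the fibre of $\Omega$ over $x$. Let
$\phi_k(x,\cdot)$ be the normalized eigenfunctions, extended by zero. For a
positive definite $m\times m$ matrix $b$ we write
\[
P(b)=-\Div_x(b\nabla_x)-\partial_y^2+V,\qquad
\|\nabla u\|_b^2=\int b\nabla_xu\cdot\nabla_xu .
\]
Whenever $u$ is a normalized eigenfunction of $P(b)$, we denote its
eigenvalue by $\lambda$ and set
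\[
\eps=\|b\|^{1/2},\qquad T=\|\nabla u\|_b^2 .
\]
We always take $\eps\le1$. Our assumptions are as follows.
\begin{itemize}
\item[(A1)] For some $r_0>0$ all the maps $\mu_k:\omega_{r_0}\to\R$ and
$\phi_k:\omega_{r_0}\to L^2(\R)$ are Lipschitz, and the numbers
$E_k=\lim_{x\to0}\mu_k(x)$ increase strictly to infinity.
\item[(A2)] For all $E\ge0$ and $r>0$ there is $C$ such that
$\int_{|x|>r}u^2\le C(T+\eps^2)$ whenever $|\lambda-E|\le1/C$.
\item[(A3)] For each $n$ the function $\mu_n-E_n$, set equal to $+\infty$
outside $\overline\omega_{r_0}$, is non-negative and convex, and has a model
$W_n$.
\end{itemize}

Our first result lowers the dimension by one.

\begin{theorem}\label{th1}
Assume \textup{(A1)--(A3)}. If all the models $W_n$ are generically simple,
then so is $V$.
\end{theorem}

Iterating it, we obtain the main result. By a diameter of a convex body we
mean a chord of maximal length.

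\begin{theorem}\label{th2}
Let $K\subset\R^d$, $d\ge2$, be a convex body. Suppose that near each
endpoint of some diameter, either $K$ coincides with a polytope or
$\partial K$ is of class $C^{2,\alpha}$, $0<\alpha\le1$. Then all Dirichlet
eigenvalues of the Laplacian on $MK$ are simple, for every $M\in GL_d(\R)$
outside a negligible set.
\end{theorem}

\begin{rmk}
The hypothesis holds for all convex polytopes and for all convex bodies of
class $C^{2,\alpha}$. No symmetry or strict convexity is required, and away
from two points the body is arbitrary. We do not know whether the hypothesis
can be dropped, and we do not treat Neumann conditions.
\end{rmk}

\begin{rmk}
For $d\ge3$, stretching in one fixed direction is not enough. A body of
revolution keeps multiple eigenvalues when it is stretched along its axis.
\end{rmk}

\section{Proof of Theorem~\ref{th1}}\label{s3}

We shall use the Rellich identity several times. Let $O$ be a bounded convex
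domain with outer normal $\nu$, let the function $V$ and the vector field
$Y$ be Lipschitz on $O$, and let $w\in H_0^1(O)$ solve
$-\Div(a\nabla w)+(V-\lambda)w=F\in L^2$. Then $w\in H^2(O)$
\cite[Th.~3.2.1.2]{G}, and multiplication by $2Y\cdot\nabla w$ gives
\begin{equation}\label{rel}
\begin{aligned}
2\int (DY)a\nabla w\cdot\nabla w={}&\int(Y\cdot\nabla V)w^2
+\int_{\partial O}(a\nabla w\cdot\nabla w)\,Y\cdot\nu
+2\int F\,Y\cdot\nabla w\\
&+\int(\Div Y)\big(a\nabla w\cdot\nabla w+(V-\lambda)w^2\big).
\end{aligned}
\end{equation}
Note that $Y(p)\cdot\nu(p)\ge0$ as soon as $p-sY(p)\in\overline O$ for some
$s>0$.

The first lemma provides the eigenvalue that we are going to follow.

\begin{lemma}\label{l31}
If $V$ is not generically simple, there is a continuous function
$\Lambda(a)$ such that $\Lambda(a)$ is a multiple eigenvalue of $P_V(a)$ for
every $a>0$. Along an analytic path $a(t)$ it is piecewise analytic, and for
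$t$ outside a discrete set
\begin{equation}\label{HF}
\frac{d}{dt}\Lambda(a(t))=\int a'(t)\nabla u\cdot\nabla u
\end{equation}
for every normalized $u$ in its eigenspace. In particular, $\Lambda$ is
non-decreasing in $a$.
\end{lemma}

\begin{proof}
We use analytic perturbation theory \cite[Ch.~VII]{K}. Let $\lambda_0$ be an
eigenvalue of $P_V(a_0)$ of multiplicity $N$. For $a$ in a ball around
$a_0$, the eigenvalues near $\lambda_0$ are the roots of a monic polynomial
of degree $N$ whose coefficients are analytic in $a$. Call
$(a_0,\lambda_0)$ \emph{persistent} if the discriminant of this polynomial
vanishes identically. Countably many such neighbourhoods cover all pairs
$(a,\lambda)$ with $\lambda$ an eigenvalue of $P_V(a)$. Since $V$ is not
generically simple, there is a persistent pair.

The set of persistent pairs is closed, because a discriminant which vanishes
on an open subset of a ball vanishes on the ball. Moreover, if
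$(a_0,\lambda_0)$ is persistent and $a$ is near $a_0$, then one of the $N$
roots at $a$ is persistent. Indeed, near $a$ the discriminant is, up to a
non-vanishing factor, the product of the discriminants belonging to the
distinct roots. Hence the least $\Lambda(a)$ for which $(a,\Lambda(a))$ is
persistent is defined and continuous on a non-empty open set.

Along an analytic path the eigenvalues and eigenfunctions form analytic
branches. Locally there are finitely many eigenvalue branches, and two of
them either coincide or meet at isolated points. So $\Lambda$ is piecewise
analytic, and first order perturbation theory gives \eqref{HF} away from
these points. On a compact segment of positive matrices, \eqref{HF} implies
$|\Lambda'|\le C\Lambda$. Thus $\Lambda$ stays bounded, and by closedness
its domain contains every such segment that starts in it.
\end{proof}

Next we separate one transversal mode. Put $w_k(x)=\int u\phi_k\,dy$.

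\begin{lemma}\label{l32}
Let $x_*\in\overline\omega$ be a point at which \textup{(A1)} holds in place
of the origin. Let $E\ge0$, and choose $n$ so that $\mu_k(x_*)\ne E$ for
$k\ne n$. If $r>0$ is small, $\chi\in C_0^\infty(\{|x-x_*|<r\})$,
$0\le\chi\le1$ and $|\lambda-E|\le r$, then $v=\chi w_n$ lies in
$H=H_0^1(\omega\cap\{|x-x_*|<r\})$, and
\begin{gather}
\|\chi u-v\phi_n\|^2\le C(T+\eps^2),\label{c1}\\
\|\nabla v\|_{\tilde b}\le\|\nabla u\|_{\tilde b}+C\|\tilde b\|^{1/2}
\quad\text{for all matrices }\tilde b>0,\label{c2}\\
\Big|\int b\nabla v\cdot\nabla\psi+(\mu_n-\lambda)v\psi\Big|
\le C\eps\big(\|\nabla\psi\|_b+(\sqrt T+\eps)\|\psi\|\big),
\quad\psi\in H.\label{c3}
\end{gather}
If also $\mu_n(x_*)\ne E$, then $\|\chi u\|^2\le C(T+\eps^2)$. The constants
do not depend on $b$ and $u$.
\end{lemma}

\begin{proof}
Since $\phi_k$ is Lipschitz, $u\mapsto\chi w_k$ is bounded from the form
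domain to $H$, and $\psi\mapsto\psi\phi_k$ is bounded from $H$ to the form
domain. The formula
$\nabla w_k=\int(\phi_k\nabla_xu+u\nabla_x\phi_k)\,dy$ gives \eqref{c2}.
Testing the equation for $u$ with $\psi\phi_k$, we get
\begin{equation}\label{test}
\int b\nabla_xu\cdot\nabla_x(\psi\phi_k)+\int(\mu_k-\lambda)w_k\psi=0 .
\end{equation}
Fix $N\ge n$ with $\mu_{N+1}(x_*)>E+2$. If $k\le N$ and $\mu_k(x_*)\ne E$,
then $\mu_k-\lambda$ has constant sign and is bounded away from zero on
$\omega\cap\supp\chi$. The choice $\psi=\chi^2w_k$ then gives
$\|\chi w_k\|^2\le C\sqrt T(\sqrt T+\eps)$. For
$u_N=u-\sum_{k\le N}w_k\phi_k$, testing with $\chi^2u_N$ gives
\[
\int(\mu_{N+1}-\lambda)\chi^2u_N^2\le
\Big|\int b\nabla_xu\cdot\nabla_x(\chi^2u_N)\Big|
\le C\sqrt T(\sqrt T+\eps).
\]
This proves \eqref{c1} and the last assertion. Finally, by \eqref{test} with
$\chi\psi$ in place of $\psi$, the integral in \eqref{c3} equals
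\[
\int u\,b\nabla_x(\chi\phi_n)\cdot\nabla\psi
-\int\psi\,b\nabla_xu\cdot\nabla_x(\chi\phi_n),
\]
and \eqref{c3} follows from the Cauchy--Schwarz inequality.
\end{proof}

Suppose now that $V$ is not generically simple, and let $\Lambda(b)$ be the
eigenvalue of $P(b)$ given by Lemma~\ref{l31}. By monotonicity, $\Lambda(b)$
tends to $E=\inf\Lambda(b)$ as $b\to0$. Along $b=tI$ we have
$t\,d\Lambda/dt=T$, so $T\to0$ along some sequence $t\to0$. By (A2) and the
last assertion of Lemma~\ref{l32}, this is possible only if $E=E_n$ for some
$n$. We fix this $n$, and a cut-off $\chi$ as in Lemma~\ref{l32} which
equals one near $x_*=0$. For $\lambda$ close to $E_n$ we then have
\begin{equation}\label{close}
\|u-v\phi_n\|^2\le C(T+\eps^2).
\end{equation}

Let $W,\Gamma,B,A,\rho$ be the data of the model of $U=\mu_n-E_n$. By
Fubini's theorem there is a positive matrix $g$, so close to the identity
that $Bg+gB>0$, such that $P_W(h^2g)$ has simple spectrum for almost every
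$h>0$. For $0<h\le1$ we consider the path
\[
b(\delta)=h^2\delta\,A(\delta)\,g\,A(\delta)^{\top}.
\]
By \eqref{m1}, for small $\delta$ we have
\begin{equation}\label{path}
b'=h^2A\big(g+Bg+gB+O(\rho)\big)A^{\top}\ge b/\delta,\qquad
\eps\le Ch\rho^2\sqrt\delta .
\end{equation}
The following virial inequality is the main step. It is essential that it be
uniform in $h$, because we have no a priori bound on the position of
$\Lambda$ in the spectrum.

\begin{lemma}\label{l33}
There are $\delta_0,\gamma,C>0$, independent of $h\in(0,1]$, with the
following property. If $\delta\le\delta_0$ and $u$ is a normalized
eigenfunction of $P(b(\delta))$ with eigenvalue $E_n+\delta e$, where
$0\le e\le1$, then
\[
\|\nabla u\|^2_{b'(\delta)}\ge e-C\delta^\gamma .
\]
\end{lemma}

\begin{proof}
By \eqref{path} we may assume that $T\le2\delta$.

\emph{Step 1. A quasimode.} Put $O=A^{-1}\omega_r$ and
$\tilde v(\xi)=|\det A|^{1/2}v(A\xi)$. Let $S=-h^2\Div(g\nabla)+U_\delta$ on
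$O$, with Dirichlet conditions. By \eqref{c3} and \eqref{path}, the
functional $\mathcal R=(S-e)\tilde v$ satisfies
\[
|\mathcal R(\psi)|\le Ch\rho^2\big(h\|\nabla\psi\|+\|\psi\|\big).
\]
The solution $z\in H_0^1(O)$ of $(S+1)z=\mathcal R$ therefore obeys
$h\|\nabla z\|+\|z\|\le Ch\rho^2$. For $w=\tilde v-z$ we obtain, using
\eqref{close} as well,
\begin{equation}\label{quasi}
(S-e)w=F:=(1+e)z,\qquad\|F\|\le Ch\rho^2,\qquad\|w\|=1+O(\rho).
\end{equation}
With $\cE=h^2g\nabla w\cdot\nabla w+U_\delta w^2$, this implies
\begin{equation}\label{energy}
\int\cE=e+O(\rho).
\end{equation}

\emph{Step 2. Tails.} Choose $N\ge0$ with $|\nabla W|\le C(1+|\xi|)^N$ on
$\Gamma$, and set
\[
\sigma=\rho^{1/14},\qquad R=\sigma^{-1/(2N+2)} .
\]
Let $0\le\theta\le1$ be a Lipschitz function such that $U_\delta\ge M$ on
its support, where $M\ge1$. On this support the norm of $w$ is at most
$CM^{-1/2}$. Testing \eqref{quasi} with $\theta w$ gives
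\[
\int\theta\cE=\int\theta(ew+F)w-h^2\int w\,g\nabla w\cdot\nabla\theta
\le C(1+\|\nabla\theta\|_\infty)M^{-1/2}.
\]
We use this with $\theta$ supported in $\{|\xi|\ge R\}$, and with $\theta$
supported in $\{|\xi|\le4R,\ \dist(\xi,\Gamma)\ge\sigma^3\}$. By \eqref{m1}
and \eqref{m3},
\begin{equation}\label{tails}
\int_{|\xi|\ge2R}\cE\le CR^{-1/2},\qquad
\int_{|\xi|\le3R,\ \dist(\xi,\Gamma)\ge2\sigma^3}\cE
\le C\sigma^{-3}\rho^{1/2}=C\sigma^4 .
\end{equation}
On both sets $w^2\le\cE$.

\emph{Step 3. A pointwise inequality.} Fix $\xi_0$ such that the unit ball
around $\xi_0$ lies in $\Gamma$, and put
\[
X(\xi)=B\xi-\sigma\xi_0,\qquad
Z=\{|\xi|\le3R,\ \dist(\xi,\Gamma)\le3\sigma^3\}.
\]
We claim that, almost everywhere,
\begin{equation}\label{point}
X\cdot\nu\ge0\ \text{ on }Z\cap\partial O,\qquad
X\cdot\nabla U_\delta\ge(1-2\sigma)U_\delta-C\sqrt\sigma
\ \text{ on }Z\cap O .
\end{equation}
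For $\xi\in Z$ and $j=1,2$ let
\[
\xi_j=\xi-j\sigma X(\xi)=(I-j\sigma B)\xi+j\sigma^2\xi_0 .
\]
The matrix $I-j\sigma B$ is a contraction which preserves the convex cone
$\Gamma$. Hence $\Gamma$ contains the ball of radius
$\sigma^2-3\sigma^3>\rho$ around $\xi_j$, and \eqref{m2} applies at $\xi_j$.
In particular $\xi_1\in\overline O$, which gives the first inequality.

Since $\xi_1=\xi_2+\sigma X(\xi)$, we have
$|\xi_1-\exp(\sigma B)\xi_2|\le C\sigma^2R$. By the homogeneity of $W$,
\[
W(\xi_1)\ge(1+\sigma)W(\xi_2)-C\sigma^2R^{N+1}.
\]
Put $s=X(\xi)\cdot\nabla U_\delta(\xi)$. The convexity of $U_\delta$ on the
line through $\xi_2,\xi_1,\xi$ yields
\begin{gather*}
s\ge\frac{U_\delta(\xi_1)-U_\delta(\xi_2)}{\sigma}
\ge W(\xi_2)-C\sqrt\sigma,\\
U_\delta(\xi)\le U_\delta(\xi_2)+2\sigma s\le(1+2\sigma)s+C\sqrt\sigma .
\end{gather*}
This proves \eqref{point}.

\emph{Step 4. Conclusion.} We apply \eqref{rel} to \eqref{quasi} with
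$Y=\zeta_1\zeta_2X$. Here $\zeta_1$ falls linearly from $1$ to $0$ as
$|\xi|$ goes from $2R$ to $3R$, and $\zeta_2$ does so as $\dist(\xi,\Gamma)$
goes from $2\sigma^3$ to $3\sigma^3$. Then $Y$ is supported in $Z$. The
quantity $|DY-B|$ is at most $C$ times the indicator of the first set in
\eqref{tails}, plus $CR\sigma^{-3}$ times the indicator of the second. So
replacing $DY$ by $B$ and $\Div Y$ by $\tr B$ costs at most
$C(R^{-1/2}+R\sigma)\le CR^{-1/2}$.

After this replacement the divergence term equals
$\tr B\int Fw=O(\rho^2)$. The term containing $F\,Y\cdot\nabla w$ is
$O(R\rho^2)$, since $h\|\nabla w\|\le C$. The boundary term is non-negative.
By \eqref{point}, \eqref{energy} and \eqref{tails}, we arrive at
\[
h^2\int(Bg+gB)\nabla w\cdot\nabla w\ge\int U_\delta w^2-CR^{-1/2}.
\]
Adding $h^2\int g\nabla w\cdot\nabla w$ and using \eqref{energy}, we get
\[
h^2\int(g+Bg+gB)\nabla w\cdot\nabla w\ge e-CR^{-1/2}.
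\]
By \eqref{path} and the bound for $z$, the left-hand side equals
$\|\nabla v\|_{b'}^2+O(\rho)$. It remains to use \eqref{c2} with
$\tilde b=b'$, noting that $\|b'\|\le C\rho^4$ and that $R^{-1/2}$ is a
positive power of $\delta$.
\end{proof}

We can now finish the proof. Decrease $\delta_0$ so that
$C\delta_0^\gamma/\gamma\le\frac13$, and put
\[
e(\delta)=\delta^{-1}\big(\Lambda(b(\delta))-E_n\big)\ge0 .
\]
Since $b(\delta_0)\to0$ as $h\to0$, we can fix $h$ such that
$e(\delta_0)\le\frac13$ and $P_W(h^2g)$ has simple spectrum. By \eqref{HF},
outside a discrete set of $\delta$,
\begin{equation}\label{ode}
\delta e'(\delta)=\|\nabla u\|^2_{b'(\delta)}-e(\delta)
\end{equation}
for every normalized eigenfunction $u$ belonging to $\Lambda(b(\delta))$. As
long as $e\le1$, Lemma~\ref{l33} gives $e'\ge-C\delta^{\gamma-1}$.
Integrating down from $\delta_0$, we see that $e$ never exceeds $\frac23$ on
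$(0,\delta_0]$.

As $e\ge0$, there is a sequence $\delta\to0$ along which \eqref{ode} holds,
$\delta e'\le1$, and $e$ converges to some $e_*$. Along this sequence
$T\le2\delta$ for all normalized eigenfunctions, by \eqref{path}. For each
$\delta$ take two orthonormal eigenfunctions, and let $w^{(1)},w^{(2)}$ be
the corresponding functions from Step~1, extended by zero. They are
asymptotically orthonormal by \eqref{close}. As $h$ is now fixed,
\eqref{energy} and \eqref{m1} show that they are bounded in $H^1(\R^m)$ and
precompact in $L^2(\R^m)$.

Their limits along a subsequence are orthonormal. They vanish outside
$\Gamma$ by \eqref{m3}, and they lie in the form domain of $P_W(h^2g)$ by
\eqref{m2} and Fatou's lemma. Testing \eqref{quasi} with smooth functions
compactly supported in the interior of $\Gamma$, we find that both limits are
eigenfunctions of $P_W(h^2g)$ with eigenvalue $e_*$. This contradicts the
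choice of $h$, and Theorem~\ref{th1} is proved.

\section{Proof of Theorem~\ref{th2}}\label{s4}

We first show that the class $\cP_m$ is closed under the reduction of
Theorem~\ref{th1}. We need two facts about globally subanalytic sets
\cite{DM}. This class is closed under first order definitions, and a
globally subanalytic function of $\delta>0$ is given near $0$ by a convergent
Laurent series in some $\delta^{1/N}$, with finitely many negative powers.

\begin{lemma}\label{l41}
Let $U:\R^m\to[0,\infty]$ be convex and vanish only at the origin. Suppose
that, near the origin, $\{U<\infty\}$ is a non-empty union of closed chambers
of a finite family of linear hyperplanes, and that on each of these chambers
$U$ agrees with a function analytic in a neighbourhood of the origin. Then
$U$ has a model.
\end{lemma}

\begin{proof}
The sets $S_\delta=\{U\le\delta\}$ shrink to the origin as $\delta\to0$, and
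$S_\delta\subset S_{t\delta}\subset tS_\delta$ for $t\ge1$. Let $A(\delta)$
be the positive matrix which maps the unit ball onto the John ellipsoid of
$S_\delta-S_\delta$. For small $\delta$ it is globally subanalytic, so it is
a convergent power series in $\delta^{1/N}$ without constant term. The convex
sets $\{U_\delta\le1\}$ are uniformly bounded, and their widths are bounded
below. Hence they contain balls of a fixed radius, and
$U_\delta(\xi)\ge c|\xi|-1$.

Write
\[
G(\delta,t)=A(\delta)^{-1}A(t\delta)=\sum_j\delta^{j/N}G_j(t),
\]
where the $G_j$ are polynomials in $t^{1/N}$. By the inclusions above, $G$ is
bounded as $\delta\to0$ for each $t>0$. So $G_j=0$ for $j<0$. The identity
$G(\delta,st)=G(\delta,s)G(s\delta,t)$ gives $G_0(t)=t^B$ for some matrix
$B$. Since $G_0$ is a polynomial in $t^{1/N}$, the matrix $B$ is
diagonalizable with non-negative eigenvalues. Multiplying $A$ on the right by
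a constant matrix, we make $B$ diagonal. Differentiation at $t=1$ yields
\[
\delta A'=A\big(B+O(\delta^{1/N})\big).
\]
Suppose that $B$ has a kernel. For a small $\delta_1$, take a linear
combination $z(\delta)$ of the rows of $A(\delta)$ such that $z(\delta_1)$ is
a unit vector in this kernel. By the differential equation, $|z|\le2$ on
$(0,\delta_1]$, and the component of $z$ in the kernel varies by
$O(\delta_1^{1/N})$. This contradicts $A(\delta)\to0$. Thus $B>0$, and
\eqref{m1} holds.

If $\ell$ is a linear form defining one of the hyperplanes, then
$\ell A(\delta)=\delta^p(\ell_0+o(1))$ with $\ell_0\ne0$. Comparing $\delta$
with $t\delta$ gives $\ell_0t^B=t^p\ell_0$, so the hyperplanes $\ker\ell_0$
are $B$-invariant. Fix an open chamber of this new family. For small
$\delta$, each of its compact subsets is mapped by $A(\delta)$ into one and
the same open chamber of the old family. On such subsets, either
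$U_\delta=\infty$, or Taylor's formula shows that $U_\delta$ is $o(1)$ plus a
polynomial of fixed degree whose coefficients are Laurent series in
$\delta^{1/N}$. Therefore on the chamber either $U_\delta$ converges locally
uniformly to a polynomial, or $U_\delta\to\infty$ on a dense subset.

Let $\Gamma$ be the union of the closed chambers of the first kind. It is not
empty, because of the balls of fixed radius. By the convexity of $U_\delta$,
the set $\Gamma$ is convex and $U_\delta$ converges locally uniformly in its
interior. The limit is piecewise polynomial, so it extends continuously to
$\Gamma$. We call it $W$, and put $W=\infty$ off $\Gamma$. Outside $\Gamma$
we have $U_\delta\to\infty$ locally uniformly. Otherwise, by convexity, a
subsequence of $U_\delta$ would be bounded on an open set disjoint from
$\Gamma$.

The relation $U_{t\delta}(\xi)=t^{-1}U_\delta(G(\delta,t)\xi)$ gives
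$W(t^B\xi)=tW(\xi)$, and $W\ge c|\xi|-1$. Hence $W\in\cP_m$. Finally, the
infimum of all $\rho$ for which \eqref{m2} and \eqref{m3} hold is a globally
subanalytic function of $\delta$ which tends to zero. It is therefore smaller
than a positive power of $\delta$.
\end{proof}

\begin{lemma}\label{l42}
Let $V\in\cP_{m+1}$, $m\ge1$. In suitable linear coordinates, $V$ satisfies
\textup{(A1)--(A3)}.
\end{lemma}

\begin{proof}
\emph{Coordinates.} Let $\beta$ be the largest eigenvalue of $B$, let $L$ be
its eigenspace, and let $\Pi$ be the spectral projection onto $L$. A closed
chamber in $\Gamma$ meets $L$ in a cone with interior in $L$, on which $V$ is
a non-zero homogeneous polynomial. So its degree $q=1/\beta$ is an integer.
If $\beta'\in(0,\beta)$ is another eigenvalue, then $k\beta+\beta'\ne1$ for
all integers $k$. Hence the polynomials which define $V$ contain no monomial
of degree exactly one in the variables complementary to $L$. For
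$p\in\Gamma$ the segment from $\Pi p$ to $p$ lies in a closed chamber, and
the derivative of $V$ along it vanishes at $\Pi p$. By convexity,
$V(p)\ge V(\Pi p)$.

Consider the convex body $Q=L\cap\{V\le1\}$ in $L$. There are a vector $p_0$
and a linear form $\ell$ on $L$ such that $\ell(p_0)=1$ and $\ell(p)p_0\in Q$
for all $p\in Q$. This is the fact that every point of a convex body lies on
an affine diameter \cite{Ham}, and we recall the argument. If
$0\in\partial Q$, take a non-zero $\ell$ with $\ell\ge0$ on $Q$, and let
$p_0$ maximize it on $Q$. Otherwise take the largest $t$ with $-tQ\subset Q$,
a point $p_0\in Q$ with $-tp_0\in\partial Q$, and a non-zero $\ell$ whose
minimum over $Q$ is attained at $-tp_0$. Its maximum over $Q$ is then
attained at $p_0$. In both cases we normalize $\ell$ by $\ell(p_0)=1$.

By homogeneity, $V(p)\ge V(\ell(\Pi p)p_0)$ for all $p$. Writing $p=x+yp_0$
with $x\in\ker(\ell\Pi)$, we obtain
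\begin{equation}\label{axis}
V(x,y)\ge V(0,y)\ge c|y|^q,\qquad(0,1)\in\Gamma .
\end{equation}
If $(0,-1)\in\Gamma$, all fibres are whole lines and we put $f=0$. Otherwise
$\Gamma=\{x\in\overline\omega,\ y\ge f(x)\}$, where $f\ge0$ is piecewise
linear and homogeneous of degree one.

\emph{Proof of \textup{(A1)}.} For bounded $x$ we have
$|V|+|\nabla V|\le C(1+|y|)^q$ on $\Gamma$. So the forms of the operators
$-\partial_y^2+V(x,y+f(x))$ have a common domain and depend on $x$ in a
locally Lipschitz way. Their eigenvalues are simple, and translation of an
$H^1$ function is Lipschitz with values in $L^2$. Thus $\mu_k$ and $\phi_k$
are locally Lipschitz on all of $\overline\omega$.

\emph{Proof of \textup{(A2)}.} The field $Y=(x,f(x))$ is tangent to
$\partial\Gamma$ and has constant divergence. Eigenfunctions decay
exponentially in the form norm, so we may apply \eqref{rel} with a radial
cut-off and then remove the cut-off. This gives
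\[
\int(Y\cdot\nabla V)u^2\le2T+C\eps\sqrt T .
\]
By convexity and \eqref{axis},
\[
Y\cdot\nabla V\ge V(x,y)-V(0,y-f(x))\ge0 .
\]
The middle expression is bounded below by a positive constant on
\[
\Sigma=\{(x,y)\in\Omega:|x|>r/2,\ 0<y-f(x)<\tau\},
\]
if $\tau=\tau(r)$ is small. Hence $\int_\Sigma u^2\le C(T+\eps^2)$.

Let $x_*\in\overline\omega$ with $|x_*|\ge r$, and apply Lemma~\ref{l32} with
$\chi$ supported in $\{|x|>r/2\}$. A Sturm--Liouville eigenfunction does not
vanish on an interval, so $\int_f^{f+\tau}\phi_n^2\,dy$ is bounded below on
$\omega\cap\supp\chi$. By \eqref{c1},
\[
\|v\|^2\le C\int_\Sigma v^2\phi_n^2\le C(T+\eps^2),
\qquad\text{and so}\qquad\|\chi u\|^2\le C(T+\eps^2).
\]
Finitely many such cut-offs cover $\overline\omega\cap\{r\le|x|\le r_1\}$,
for any $r_1$. For large $r_1$ there is a cut-off $\theta(x)$ which equals
one for $|x|\ge r_1$ and is supported where $V\ge E+2$. Testing with
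$\theta^2u$ gives $\|\theta u\|^2\le C\eps\sqrt T$.

\emph{Proof of \textup{(A3)}.} We check the hypotheses of Lemma~\ref{l41} for
$U=\mu_n-E_n$. For $x\ne0$ the first inequality in \eqref{axis} is strict for
small $y>0$. By Sturm comparison, $U(x)>0$.

Let $\lambda_1(x,s,t)$ be the lowest Dirichlet eigenvalue of
$-\partial_y^2+V(x,\cdot)$ on the part of the fibre lying in $(s,t)$, with
value $+\infty$ if this part is empty. It is jointly convex in $(x,s,t)$, and
the same holds in the remaining variables if $s$ or $t$ is infinite. Indeed,
the potential, set equal to $+\infty$ for $y\notin[s,t]$, is jointly convex
in $(x,s,t,y)$. By the Feynman--Kac formula and Pr\'ekopa's theorem the heat
trace is then log-concave in $(x,s,t)$, as in \cite[Sec.~6]{BL}, and we let
the time tend to infinity. By the min--max principle, with equality at the
zeros of $\phi_n$,
\[
\mu_n(x)=\min_{-\infty=y_0<y_1<\dots<y_n=\infty}\ \
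\max_{1\le i\le n}\lambda_1(x,y_{i-1},y_i).
\]
Maxima and partial minima of jointly convex functions are convex. So $U$ is
convex.

The hyperplanes defining $V$ are either vertical or graphs $y=l_i(x)$.
Subdivide $\R^m$ by the vertical ones, by the hyperplanes $l_i=l_j$, and by
the hyperplanes bounding $\omega$. Over a closed chamber
$D\subset\overline\omega$ the graphs are ordered, and on each piece of
$\Gamma$ cut out by them $V$ is a fixed polynomial. On the pieces unbounded
in $y$, this polynomial has degree $q$ in $y$, with a constant leading
coefficient. By \cite[Th.~6.1]{S}, on such a piece the decaying solution of
$-\phi''+V\phi=\mu\phi$ can be chosen non-trivial and entire in $(x,\mu,y)$.
At a finite end we use instead the solution with $\phi=0$, $\phi'=1$ at
$y=f(x)$.

We continue the solutions from the two ends across the graphs. Their
Wronskian is then an entire function of $(x,\mu)$. For $x\in D$ its zeros in
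$\mu$ are the eigenvalues, and they are simple zeros. By the implicit
function theorem, $\mu_n$ agrees on $D$ near the origin with a function
analytic in a neighbourhood of the origin. Lemma~\ref{l41} now applies.
\end{proof}

\begin{lemma}\label{l43}
Every $W\in\cP_m$, $m\ge1$, is generically simple.
\end{lemma}

\begin{proof}
For $m=1$ all eigenvalues are simple. The step from $m$ to $m+1$ follows from
Lemma~\ref{l42} and Theorem~\ref{th1}.
\end{proof}

We turn to the body $K$. Let $V=0$ on $K$ and $V=\infty$ elsewhere. The
Dirichlet Laplacian on $MK$ is unitarily equivalent to
$P_V((M^\top M)^{-1})$, and $M\mapsto(M^\top M)^{-1}$ is an analytic
submersion. So it is enough to show that $V$ is generically simple. By
Theorem~\ref{th1} and Lemma~\ref{l43}, we only have to verify (A1)--(A3).

We take the given diameter to be $\{0\}\times[0,1]$. Since $K$ lies in the
unit balls centred at its two endpoints,
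\begin{equation}\label{body}
\Omega=\{x\in\omega,\ f_-(x)<y<1-f_+(x)\},\qquad f_\pm(x)\ge|x|^2/2,
\end{equation}
with convex $f_\pm$. Putting $H=1-f_--f_+$, we have
\[
\mu_k=\frac{\pi^2k^2}{H^2},\qquad
\phi_k=\sqrt{\frac2H}\,\sin\frac{\pi k(y-f_-)}{H},\qquad E_k=\pi^2k^2 .
\]
The function $U=\mu_n-E_n$ is convex, and it is positive off the origin.
There are three cases.
\begin{itemize}
\item[(i)] Both endpoints are of class $C^{2,\alpha}$. Then $0\in\omega$ and
$U=W+O(|x|^{2+\alpha})$, where $W$ is a quadratic form, positive definite by
\eqref{body}. It is a model of $U$, with $A=\delta^{1/2}I$. This is the
potential in \eqref{Gn} with $k=1$.
\item[(ii)] One endpoint is of class $C^{2,\alpha}$, and the other, say the
lower one, is polyhedral. Then $0\in\omega$, and near the origin $f_-$ is a
polyhedral gauge, positive by \eqref{body}. We have $U=2E_nf_-+O(|x|^2)$, so
$2E_n$ times this gauge is a model, with $A=\delta I$.
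\item[(iii)] Both endpoints are polyhedral. For small $|x|$ the body
coincides with the intersection of its tangent cones at the two endpoints.
Near the origin, $\omega$ is then a polyhedral cone, and $f_\pm$ are
piecewise linear and homogeneous. So $U$ has a model by Lemma~\ref{l41}.
\end{itemize}
In each case $f_\pm$ are Lipschitz near the origin. Thus (A1) and (A3) hold.

To prove (A2), consider the Lipschitz functions
\[
g_-(x)=\dist((x,0),K),\qquad g_+(x)=\dist((x,1),K),\qquad g_0=g_-+g_+,
\]
and the field $Y=\big(x,\ (1-y)g_-(x)-y\,g_+(x)\big)$. For $p=(x,y)\in K$ we
have $g_-\le y$ and $g_+\le1-y$, so $p-Y(p)\in\{0\}\times[0,1]\subset K$.
Hence $Y\cdot\nu\ge0$. Since $\Div Y=m-g_0$, the divergence term in
\eqref{rel} equals $\int u\,b\nabla_xu\cdot\nabla g_0=O(\eps\sqrt T)$. The
left-hand side of \eqref{rel} is
$2T-2\int g_0(\partial_yu)^2+O(\eps\sqrt T)$. Together with the Poincar\'e
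inequality on the fibres, this gives
\[
\pi^2\int g_0u^2\le\int g_0(\partial_yu)^2\le T+C\eps\sqrt T .
\]
By \eqref{body}, $g_0$ is bounded below by a positive constant on
$\{|x|\ge r\}$. This proves (A2), and with it Theorem~\ref{th2}.

\section{Convex polytopes}\label{s5}

Linear maps preserve all incidences between the faces of a polytope.
Theorem~\ref{th2} therefore applies inside each realization space, however
singular or disconnected this space may be.

\begin{cor}
Let $d\ge2$ and $N\ge d+1$.
\begin{itemize}
\item[(a)] Among the convex polytopes in $\R^d$ of any fixed combinatorial
type, those with simple Dirichlet spectrum form a dense $G_\delta$ set in the
Hausdorff metric. The same is true in every class of convex polytopes which
is invariant under $GL_d(\R)$, such as the zonotopes.
\item[(b)] The convex hull of almost every $N$-tuple of points of $\R^d$ has
simple Dirichlet spectrum.
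\item[(c)] Statement \textup{(b)} also holds in $d$-dimensional hyperbolic
space, and in an open $d$-dimensional hemisphere.
\end{itemize}
\end{cor}

\begin{proof}
The Dirichlet eigenvalues of convex bodies are continuous in the Hausdorff
metric, so simplicity is a $G_\delta$ condition. Density follows from
Theorem~\ref{th2}, with $M$ close to the identity. This proves (a).

Let $Z\subset(\R^d)^N$ be the Borel set of affinely spanning tuples whose
convex hull has a multiple eigenvalue. For each tuple $z$ the set
$\{M:Mz\in Z\}$ has measure zero. By Fubini's theorem, $M^{-1}Z$ has measure
zero for some $M$, and hence so does $Z$. This proves (b).

For (c) we follow the argument given for polygons in \cite{HJ1}. In the
projective model of either space, convex hulls are the Euclidean ones. Let
$K$ be a polytope with simple Euclidean spectrum. Pull the curved metric on
$tK$ back to $K$ and divide it by $t^2$. The resulting metrics depend
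analytically on $t$, as long as $tK$ lies in the model, and at $t=0$ the
metric is Euclidean. The analytic eigenvalue branches are distinct at $t=0$,
so they are distinct for all but countably many $t$. The claim follows from
(b), by Fubini's theorem in polar coordinates on $(\R^d)^N$.
\end{proof}

\end{document}
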